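\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{{\mathcal H}_{n-1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{myth}{Theorem}[section]
\newtheorem{mylem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{myrem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[On the isoperimetric inequality for $e^{c|x|^2}dx$]{On the isoperimetric inequality\\
for the measure $e^{c|x|^2}dx$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that balls centered at the origin are the only isoperimetric sets for the measure $e^{c|x|^2}dx$, $c>0$, on $\R^n$. A pointwise identity splits the weighted area element into the Euclidean area element of a radial image and the flux of a radial vector field. The centered ball minimizes the integral of each part separately. The proof uses no symmetrization procedure, compactness or regularity theory, and it gives the inequality and its equality case at the same time.
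\end{abstract}

\maketitle

\section{Introduction}

Sharp estimates for solutions of the weighted equation
$$
-\dv\big(\varphi\,|\nabla u|^{q-2}\nabla u\big)=g\,\varphi
$$
can be derived from the isoperimetric inequality for the measure $d\mu=\varphi\,dx$. One has to know which sets $M\subset\R^n$ of prescribed $\mu$-measure have the least weighted perimeter, given in the smooth case by
$$
P_\mu(M)=\int_{\partial M}\varphi\,d\Hn .
$$
The answer is balls for Lebesgue measure and half-spaces for Gauss measure. This paper concerns the infinite measure
\begin{equation}\label{mu}
d\mu=e^{c|x|^2}dx,\qquad c>0 .
\end{equation}
If $M^\star$ is the centered ball with the same $\mu$-measure as $M$, then
\begin{equation}\label{main}
P_\mu(M)\ge P_\mu(M^\star),
\end{equation}
and equality forces $M=M^\star$ up to a null set. Together with its version for parallel sets, this is the main theorem of Brock, Mercaldo and Posteraro \cite{BMP}. We prove it in full as Theorem \ref{th} below.

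Inequality \eqref{main} goes back to Borell \cite{Bor}. The equality case was settled independently in \cite{BMP} and by Rosales, Ca\~nete, Bayle and Morgan \cite{RCBM}. Both papers solve a one-dimensional problem and build a weighted Steiner symmetrization on it. In \cite{BMP} the ball is then reached by a compactness argument, and uniqueness requires a separate estimate for approximating polyhedra. The proof in \cite{RCBM} relies on the existence and regularity of minimizers. So does Chambers' theorem \cite{Ch} on general radial log-convex densities, which also needs a long analysis of the generating curve of a minimizer.

The proof given here is a direct computation. We write down a radial diffeomorphism $T$ and a radial vector field $X$ such that, for every unit vector $\nu$,
$$
|(\cof DT)\,\nu|^2+(\varphi\,X\cdot\nu)^2=\varphi^2 .
$$
This bounds $P_\mu(M)$ from below in terms of the Euclidean perimeter of $T(M)$ and the flux of $\varphi X$ out of $M$. Both the volume of $T(M)$ and the flux are integrals over $M$, with respect to $\mu$, of increasing functions of $|x|$. They are therefore smallest for $M^\star$. Apart from standard integration formulas, the only outside result needed is the classical unweighted isoperimetric inequality, without its equality case.

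Several of these ideas have precedents. Kolesnikov and Zhdanov \cite[Section 6]{KZ} used radial fields and the divergence theorem to prove \eqref{main} for large volumes; see also Howe \cite{Ho}, and the treatment of a singular density in \cite{BMP}. For all volumes and general radial log-convex densities, \cite{KZ} obtains \eqref{main} up to the factor $(1+\pi^2)^{-1/2}$ by mass transportation. For unweighted volume, D\'{\i}az, Harman, Howe and Thompson \cite[Section 7]{DHHT} split a weighted perimeter into a Euclidean perimeter and a remainder. The closest work in method is that of Alvino, Brock, Chiacchio, Mercaldo and Posteraro \cite{ABCMP} on power weights, which combines radial substitutions, the classical isoperimetric inequality and Hardy's inequality. For a power weight, our $T$ would be a multiple of a substitution used there. Combining two estimates through a sum of squares is familiar from Bobkov's proof of the Gaussian inequality \cite{Bob}. What we add is a pair $T,X$ which loses nothing on any centered ball, and the monotonicity in Lemma \ref{field}.

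Section 2 fixes the notation and states the classical facts we use. In Section 3 we construct $T$ and $X$. The theorem is proved in Section 4.

\section{Notation and preliminaries}

Throughout, $n\ge1$, $r=|x|$, $\varphi(r)=e^{cr^2}$, and $\mu$ is the measure \eqref{mu}. A function of $r$ is also regarded as a function of $x$. We write $|M|$ for Lebesgue measure, $B_t=\{|x|<t\}$, $\omega_n=|B_1|$, and $M_t=M+B_t$ for $t>0$. The $\mu$-perimeter of a measurable set $M$, in the sense of De Giorgi, is
$$
P_\mu(M)=\sup\Big\{\int_M\dv(\varphi Y)\,dx:\ Y\in C^1_0(\R^n,\R^n),\ |Y|\le1\Big\}.
$$
Replacing $\varphi$ by $1$ gives the Euclidean perimeter $P(M)$. Since $\varphi\ge1$, we have $P(M)\le P_\mu(M)$. For $t>0$ we put
$$
H(t)=\mu(B_t),\qquad h(t)=H'(t)=n\omega_nt^{n-1}\varphi(t)=P_\mu(B_t).
$$
If $\mu(M)<\infty$, then $M^\star$ is the ball $B_R$, $R\ge0$, with $\mu(B_R)=\mu(M)$. Otherwise $M^\star=\R^n$. (For a nonempty closed set one may take the closed ball instead, as in \cite{BMP}. Nothing below changes.)

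We use four textbook facts; see \cite{AFP,Ma}.

\smallskip
\noindent{\bf 1)} {\sl Divergence theorem.} If $P(M)<\infty$, then
$\int_M\dv Y\,dx=\int_{\partial^*M}Y\cdot\nu\,d\Hn$ for all $Y\in C_0^1(\R^n,\R^n)$, and
$P_\mu(M)=\int_{\partial^*M}\varphi\,d\Hn$. Here $\partial^*M$ is the reduced boundary and $\nu$ is the outer unit normal. For smooth sets $\partial^*M=\partial M$.

\smallskip
\noindent{\bf 2)} {\sl Change of variables} \cite[Proposition 17.1]{Ma}. If $P(M)<\infty$ and $T$ is a diffeomorphism of $\R^n$, then
$$
P(T(M))=\int_{\partial^*M}|(\cof DT)\,\nu|\,d\Hn,\qquad \cof A:=(\det A)\,(A^{-1})^{\top}.
$$

\noindent{\bf 3)} {\sl Classical isoperimetric inequality} (\cite[Theorem 14.1]{Ma} with \cite[Theorem 3.46]{AFP}). If $n\ge2$, then every measurable set $E$ satisfies
$$
P(E)\ge n\omega_n^{1/n}\min\{|E|,|\R^n\setminus E|\}^{(n-1)/n}.
$$
If $n=1$ and $0<|E|<\infty$, then $P(E)\ge2$.

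\smallskip
\noindent{\bf 4)} {\sl Coarea formula.} If $u$ is Lipschitz and $s<t$, then
$$
\int_{\{s<u<t\}}|\nabla u|\,d\mu=\int_s^tP_\mu(\{u<\tau\})\,d\tau .
$$

We add two elementary observations. First, if $\mu(M)$ and $P_\mu(M)$ are finite and $X$ is a bounded $C^1$ field with $\dv(\varphi X)\ge0$, then
\begin{equation}\label{gauss}
\int_M\dv(\varphi X)\,dx=\int_{\partial^*M}\varphi\,X\cdot\nu\,d\Hn .
\end{equation}
Indeed, apply {\bf 1)} to $Y=\eta(x/j)\varphi X$, where $\eta\in C_0^1$ is radial, nonincreasing in $r$, and equal to $1$ near the origin. The term containing $\nabla\eta$ is $O(\mu(M)/j)$. The other two terms converge as $j\to\infty$, by monotone and by dominated convergence.

Second, if $\mu(M)=\mu(B_R)$ and $g\ge0$ is a nondecreasing function of $r$, then
\begin{equation}\label{bath}
\int_Mg\,d\mu-\int_{B_R}g\,d\mu=\int_{M\Delta B_R}|g-g(R)|\,d\mu\ \ge0 .
\end{equation}
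To see this, subtract the constant $g(R)$ from both integrands on the left.

\section{Radial maps and vector fields}

We define
\begin{equation}\label{p}
p(r)=(n-1)\int_0^1t^{n-2}e^{-c(1-t^2)r^2}\,dt\quad\text{if }n\ge2,
\end{equation}
and $p(r)=e^{-cr^2}$ if $n=1$. Then $0<p\le1$ and
\begin{equation}\label{ode}
(r^{n-1}p\varphi)'=(n-1)\,r^{n-2}\varphi .
\end{equation}
This is clear for $n=1$. For $n\ge2$ the substitution $s=tr$ gives $r^{n-1}p\varphi=(n-1)\int_0^rs^{n-2}\varphi(s)\,ds$. Now set
$$
T(x)=k(r)\,x,\quad k=(p\varphi)^{1/(n-1)},\qquad
X(x)=b(r)\,\frac xr,\quad b=\sqrt{1-p^2},
$$
with $X(0)=0$, and with $k\equiv1$ if $n=1$.

\begin{mylem}\label{map}
The map $T$ is a diffeomorphism of $\R^n$, and for every unit vector $\nu$,
\begin{equation}\label{pyth}
|(\cof DT)\,\nu|^2+(\varphi\,X\cdot\nu)^2=\varphi^2 .
\end{equation}
If $n\ge2$, then $\det DT=k\varphi$, and $k$ is increasing with $k(0)=1$.
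\end{mylem}

\begin{proof}
For $n=1$, \eqref{pyth} reads $1+\varphi^2b^2=\varphi^2$, which holds since $p\varphi=1$. Let $n\ge2$. The formula $k^{n-1}=(n-1)\int_0^1t^{n-2}e^{ct^2r^2}dt$ shows that $k$ is a smooth increasing function of $r^2$ with $k(0)=1$. Hence $\rho=rk$ satisfies $\rho'\ge1$, and $T$ is a diffeomorphism.

The matrix $DT$ is symmetric. Its eigenvalue is $\rho'$ in the direction of $x$ and $k$ on $x^\perp$. Since $\rho^{n-1}=r^{n-1}p\varphi$, equation \eqref{ode} says that $k^{n-2}\rho'=\varphi$. Thus $\det DT=k^{n-1}\rho'=k\varphi$, and $\cof DT$ has the eigenvalue $k^{n-1}=p\varphi$ in the direction of $x$ and $\varphi$ on $x^\perp$. With $\nu_r=\nu\cdot x/r$ we get
$$
|(\cof DT)\,\nu|^2=\varphi^2\,(p^2\nu_r^2+1-\nu_r^2)=\varphi^2\,(1-b^2\nu_r^2),
$$
which is \eqref{pyth}. At the origin $DT$ is the identity and \eqref{pyth} is trivial.
\end{proof}

\begin{mylem}\label{field}
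The field $X$ is smooth, and $\dv(\varphi X)=f\varphi$, where $f$ is a positive, strictly increasing function of $r$.
\end{mylem}

\begin{proof}
By definition, $p$ is an average of functions $e^{-ar^2}$ with $a>0$. Therefore $y:=(1-p)/r^2$ is an average of the functions $\int_0^ae^{-sr^2}ds$. So $p$ and $y$ are smooth, positive and strictly decreasing functions of $r^2$. In particular $X=\sqrt{y(1+p)}\;x$ is smooth.

For $r>0$ let $A=(n-1)/r+2cr$. Then $f=b'+Ab$, and \eqref{ode} reads $p'+Ap=(n-1)/r$. Using $b^2=1-p^2$ we find
$$
bf=A-p\,(p'+Ap)=\frac{(n-1)(1-p)}r+2cr=r\,\big((n-1)y+2c\big).
$$
Division by $b=r\sqrt{y(1+p)}$ gives
\begin{equation}\label{f}
f=\frac1{\sqrt{1+p}}\,\Big((n-1)\sqrt y+\frac{2c}{\sqrt y}\Big).
\end{equation}
The first factor is strictly increasing in $r$. The second factor is a decreasing function of $y$ in the range $(n-1)y\le2c$. We are always in this range, because
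$$
(n-1)y-2cp=\frac{p'}{r}\le0\qquad\text{and}\qquad p\le1 .
$$
Since $y$ decreases, the second factor also increases with $r$.
\end{proof}

\section{Isoperimetric inequalities}

\begin{myth}\label{th}
Let $\mu$ be given by \eqref{mu}. Every measurable set $M\subset\R^n$ satisfies
\begin{equation}\label{iso}
P_\mu(M)\ge P_\mu(M^\star),
\end{equation}
with equality if and only if $\mu(M\Delta M^\star)=0$. For every Borel set $M$ and every $d>0$,
\begin{equation}\label{mink}
M^\star+B_d\subset(M+B_d)^\star .
\end{equation}
For open sets $M\subset N$,
\begin{equation}\label{dist}
\dist\{M;\partial N\}\le\dist\{M^\star;\partial N^\star\},
\end{equation}
where a distance involving the empty set is $+\infty$.
\end{myth}

\begin{proof}
{\bf a)} {\sl Perimeter and equality case.} If $\mu(M)=0$ there is nothing to prove. If $\mu(M)=\infty$, then $P_\mu(M^\star)=0$, and $P_\mu(M)=0$ only if $\chi_M$ is constant a.e., that is, $M=\R^n$ up to a null set. So let $M^\star=B_R$ with $0<R<\infty$. We may assume that $P_\mu(M)<\infty$.

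Since $p(R)^2+b(R)^2=1$, identity \eqref{pyth} and the Cauchy--Schwarz inequality in $\R^2$ give, at every point $x$ and for every unit vector $\nu$,
$$
\varphi\ \ge\ p(R)\,|(\cof DT)\,\nu|+b(R)\,\varphi\,X\cdot\nu .
$$
Equality holds when $|x|=R$ and $\nu=x/R$. We integrate over $\partial^*M$ and use {\bf 2)}, \eqref{gauss} and Lemma \ref{field}. This yields
\begin{equation}\label{split}
P_\mu(M)\ \ge\ p(R)\,P(T(M))+b(R)\int_Mf\,d\mu ,
\end{equation}
with equality when $M=B_R$.

Next, $P(T(M))\ge P(T(B_R))$. For $n=1$ this is immediate from {\bf 3)}, as $0<|M|\le\mu(M)<\infty$. For $n\ge2$ it also follows from {\bf 3)}, since $T(B_R)$ is a ball and, by Lemma \ref{map} and \eqref{bath},
\begin{gather*}
|T(M)|=\int_Mk\,d\mu\ge\int_{B_R}k\,d\mu=|T(B_R)|,\\
|\R^n\setminus T(M)|\ge\mu(\R^n\setminus M)=\infty .
\end{gather*}
We subtract from \eqref{split} the corresponding equality for $B_R$ and apply \eqref{bath} to $f$. The result is
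\begin{equation}\label{deficit}
P_\mu(M)-P_\mu(B_R)\ \ge\ b(R)\int_{M\Delta B_R}|f-f(R)|\,d\mu .
\end{equation}
Since $b(R)>0$ and $f$ is strictly increasing, the right-hand side is positive unless $\mu(M\Delta B_R)=0$. This proves \eqref{iso} and its equality case.

\smallskip
{\bf b)} {\sl Parallel sets.} We integrate \eqref{iso} in the usual way. We may assume that $M\ne\emptyset$ and $\mu(M_d)<\infty$. Let $R$ be the radius of $M^\star$, and let $\sigma(t)$ be the radius of $(M_t)^\star$ for $0<t\le d$. The function $\sigma$ is positive and nondecreasing, and $\sigma\ge R$. The distance function $u=\dist\{\cdot\,;M\}$ satisfies $|\nabla u|\le1$ and $\{u<t\}=M_t$. By {\bf 4)} and \eqref{iso}, for $0<s<t\le d$,
$$
H(\sigma(t))-H(\sigma(s))=\mu(M_t\setminus M_s)\ge\int_s^tP_\mu(M_\tau)\,d\tau\ge(t-s)\,h(\sigma(s)).
$$
As $H'=h$, this gives $\sigma'\ge1$ wherever $\sigma'$ exists. Since $\sigma$ is nondecreasing, $\sigma(d)\ge R+\int_0^d\sigma'\,dt\ge R+d$. This proves \eqref{mink}.

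\smallskip
{\bf c)} {\sl Distances.} Let $0<d<\dist\{M;\partial N\}$. A ball of radius $d$ centered in $M$ meets $N$ and misses $\partial N$, so it lies in $N$. Thus $M+B_d\subset N$, and \eqref{mink} gives $M^\star+B_d\subset N^\star$. Hence $\dist\{M^\star;\partial N^\star\}\ge d$, and \eqref{dist} follows.
\end{proof}

\begin{myrem}
Estimate \eqref{deficit} also gives, for the measure \eqref{mu}, the stability inequality that Fusco and La Manna \cite{FL} derived from Chambers' theorem. By \eqref{f} we have $f'(R)>0$. Hence there is $\gamma=\gamma(n,c,R)>0$ such that $f(R)-f(r)\ge\gamma\,(H(R)-H(r))$ for $0<r\le R$. The function $H(R)-H(|x|)$ carries the measure $\mu$ on $B_R$ to Lebesgue measure on $(0,H(R))$. Its integral over $B_R\setminus M$ is therefore at least $\frac12\mu(B_R\setminus M)^2$. Thus, whenever $\mu(M)=\mu(B_R)$,
$$
P_\mu(M)-P_\mu(B_R)\ge\frac{\gamma\,b(R)}8\,\mu(M\Delta B_R)^2 .
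$$
\end{myrem}

\begin{myrem}
Steiner symmetrization depends on the product structure of $e^{c|x|^2}$, which we have not used. The same proof applies to $\varphi=e^{cr^\alpha}$ for every $\alpha\ge2$. Replace $t^2$ and $r^2$ by $t^\alpha$ and $r^\alpha$ in the definitions of $p$ and $y$. Then $T$ and $X$ are of class $C^1$, which suffices. As before $(n-1)y\le\alpha c$, and \eqref{f} becomes the strictly increasing function
$$
f=\frac{r^{\alpha/2-1}}{\sqrt{1+p}}\,\Big((n-1)\sqrt y+\frac{\alpha c}{\sqrt y}\Big).
$$
\end{myrem}

\end{document}
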